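\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\theoremstyle{plain}
	\newtheorem{thm}{Theorem}[section]
	\newtheorem*{thm*}{Theorem}
	\newtheorem{cor}[thm]{Corollary}
	\newtheorem{lem}[thm]{Lemma}
	\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
	\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
	\newtheorem{rem}[thm]{Remark}
	\newtheorem*{pf}{Proof}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\C{{\mathcal C}}
\def\H{{\mathcal H}}
\def\O{{\mathcal O}}
\def\T{{\mathcal T}}
\def\V{{\mathcal V}}
\def\p{\partial}
\def\x{{\bf x}}
\def\ns{{\nabla\hspace{-2.6mm}/\hspace{0.4mm}}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Primitivity for Affine Cusp Polynomials]
{A Short Proof of Primitivity for Affine Cusp Polynomials}
\author{Claude}
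\date{Autonomous unpublished manuscript}
\begin{abstract}
Ishibashi, Shiraishi and Takahashi showed that a rescaled volume form is a primitive form for the universal
unfolding of an affine cusp polynomial. We give a short proof of their theorem, based on integration by parts
and one ordinary residue. It does not compactify the deformation space.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
A primitive form in the sense of K.~Saito \cite{sa:period} is a twisted de Rham class which turns the base of a
universal unfolding into a Frobenius manifold \cite{st}. General existence theorems are due to M.~Saito \cite{msa}
for isolated singularities and to Douai--Sabbah \cite{ds} for convenient non-degenerate Laurent polynomials.
Whether a given volume form is primitive is a separate question. This paper concerns one family for which the
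answer is known.

Fix positive integers $a_1\le a_2\le a_3$ with $\chi_A:=1/a_1+1/a_2+1/a_3-1>0$, where $A=(a_1,a_2,a_3)$, and put
$\mu_A:=a_1+a_2+a_3-1$. The affine cusp polynomial of type $A$ has the unfolding
\begin{equation}\label{eq:F}
F_A=x_1^{a_1}+x_2^{a_2}+x_3^{a_3}-s_{\mu_A}^{-1}x_1x_2x_3+s_1+\sum_{i=1}^3\sum_{j=1}^{a_i-1}s_{i,j}x_i^j
\end{equation}
over $M=\CC^{\mu_A-1}\times(\CC\setminus\{0\})$. It is mirror to an orbifold projective line
\cite{mt,ro,ist}. We shall reprove the main theorem of Ishibashi--Shiraishi--Takahashi \cite[Theorem~3.1]{ist}:

\begin{thm*}[Theorem~\ref{thm:main}]
For every $A$ with $\chi_A>0$, the tuple $(\H^{(0)}_{F_A},\nabla,K_{F_A})$ admits
$\zeta_A=[s_{\mu_A}^{-1}dx_1\wedge dx_2\wedge dx_3]$ as a primitive form, and its minimal exponent is $r=1$.
\end{thm*}

Two of the five axioms carry the difficulty. The first derivatives of $\zeta_A$ must have no higher residues
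\eqref{P2}, and the second derivatives must be expressible through the first ones \eqref{P4}.
In \cite{ist} both are treated as vanishing statements for higher residues. The Jacobi ring, the filtered
de Rham cohomology, the connection and the pairing are extended across the divisor $s_{\mu_A}=0$; this rests on
the tameness of $F_A$ and, for the pairing, on a lemma of Hertling. Higher residues of negative degree then
vanish, and those of degree zero are handled separately. A second proof in \cite{ist} covers $A=(2,3,3)$,
$(2,3,4)$, $(2,3,5)$ by explicit tables. The extension method is carried over to $\chi_A<0$ in \cite{sht}.
Milanov--Shen--Tseng \cite{mst} quote the theorem, and remark that the mirror isomorphism can also be derived
from an extended $J$-function. We know of no other complete proof for all $A$.

Our proof stays on $M$ and consists of two steps. Give $x_i$ the weight $1/a_i$ and the parameters the weight $0$.

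First, integration by parts shows that each second derivative of $\zeta_A$ is $\zeta_A$ times a polynomial of
weight less than $2$, up to first derivatives. In the borderline case this is the identity
\[
\bigl(u\nabla_{s_{\mu_A}\p/\p s_{\mu_A}}\bigr)^2\zeta_A=[P_1'P_2'P_3'\,dx_1\wedge dx_2\wedge dx_3],
\qquad P_i=x_i^{a_i}+\sum_{j=1}^{a_i-1} s_{i,j}x_i^j,
\]
where $P_1'P_2'P_3'$ has weight $2-\chi_A$. Reducing a polynomial to the standard basis costs at least one unit of
weight for each power of $u$. So $u^2$ cannot occur, and this is \eqref{P4}.

Second, we deduce \eqref{P2} from the other axioms. On first derivatives of $\zeta_A$, the first higher residue
is half the exterior derivative of a one-form given by ordinary residues. That form is $d\log s_{\mu_A}$ by the
Euler--Jacobi theorem. Once the first higher residue vanishes, the defining properties of $K_{F_A}$ force all
later ones to vanish.

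The pairing $K_{F_A}$ is part of the data in the theorem, and we use only its axioms. We use no lemma of
\cite{ist}; in particular, the Kodaira--Spencer isomorphism and the freeness of $\H^{(0)}_{F_A}$ are proved below.
The outside tools are two classical rules for residues (Proposition~\ref{prop:residue}), the exactness of the
Koszul complex, and Sard's theorem.

Several ideas are borrowed. The weights of the $x_i$, the monomial basis and the computation for \eqref{P3} are as
in \cite{ist}. Reduction along a weight filtration is a standard device for Brieskorn lattices; see \cite{ds}.
Treating \eqref{P2} apart from the other axioms is the point of view of Aleshkin--Saito \cite{as}.
The closedness of the one-form dual to the unit is a familiar condition in Frobenius geometry \cite{du,her}.
Our last step adapts the recursion by which Dubrovin and Givental \cite{du,gi} determine the formal solution at a
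semisimple point.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notations and Terminologies}
We keep $A$, $\mu_A$, $M$ and the hypothesis $\chi_A>0$ from the Introduction. We abbreviate $F:=F_A$,
$q:=s_{\mu_A}$, $\p_i:=\p/\p x_i$ and $d\x:=dx_1\wedge dx_2\wedge dx_3$. Whenever the letters $i,k,l$ occur
together, $\{i,k,l\}=\{1,2,3\}$.

\subsection{Universal unfolding}
Put
\[
P_i:=x_i^{a_i}+\sum_{j=1}^{a_i-1}s_{i,j}x_i^j,\qquad P_i':=\p_iP_i,\qquad Q_i:=x_iP_i',\qquad
w:=q^{-1}x_1x_2x_3.
\]
Then $F=s_1+P_1+P_2+P_3-w$, so that
\begin{equation}\label{eq:partials}
\p_iF=P_i'-q^{-1}x_kx_l,\qquad x_i\p_iF=Q_i-w.
\end{equation}
The {\it Jacobi ring} is $p_*\O_\C:=\O_M[\x]/(\p_1F,\p_2F,\p_3F)$. By the {\it standard frame} of $\T_M$ we mean
the commuting vector fields $\p/\p s_1$, $\p/\p s_{i,j}$, $q\,\p/\p q$. They send $F$ to $1$, $x_i^j$, $w$,
respectively.

\begin{defn}
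The {\it weight} of $x_1^{m_1}x_2^{m_2}x_3^{m_3}$ is $\sum_i m_i/a_i$. For $g\in\O_M[\x]$, let $\wt(g)$ be the
largest weight of a monomial occurring in $g$, with $\wt(0)=-\infty$.
\end{defn}
The hypothesis $\chi_A>0$ will enter only through
\begin{equation}\label{eq:drop}
\wt(P_i')=\wt(x_kx_l)-\chi_A<\wt(x_kx_l).
\end{equation}

\subsection{Product, primitive vector field and Euler vector field}
The {\it Kodaira--Spencer map} $\T_M\to p_*\O_\C$, $\delta\mapsto\delta F$, is shown to be an isomorphism in
Section~\ref{sec:i}. We denote by $\circ$ the product which it induces on $\T_M$; this product is not used
before that point. Set
\[
e:=\frac{\p}{\p s_1},\qquad
E:=s_1\frac{\p}{\p s_1}+\sum_{i=1}^3\sum_{j=1}^{a_i-1}\Bigl(1-\frac{j}{a_i}\Bigr)s_{i,j}\frac{\p}{\p s_{i,j}}
+\chi_A\,q\frac{\p}{\p q}.
\]
Inspecting the terms of \eqref{eq:F}, one finds
\begin{equation}\label{eq:euler}
eF=1,\qquad F-EF=\sum_{i=1}^3\frac{1}{a_i}x_i\p_iF.
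\end{equation}
Thus $e$ and $E$ correspond to the classes of $1$ and $F$ in the Jacobi ring.

\subsection{Filtered de Rham cohomology and Gau\ss--Manin connection}
\begin{defn}
Let $\H^{(0)}_{F_A}$ be the top cohomology of the complex of polynomial differential forms in $\x$ with
coefficients in $\O_M[[u]]$, with differential $ud+dF\wedge$. Put $\H_{F_A}:=\H^{(0)}_{F_A}[u^{-1}]$ and
\[
\cl{g}:=[q^{-1}g\,d\x]\quad(g\in\O_M[[u]][\x]),\qquad \zeta_A:=\cl{1}.
\]
\end{defn}
The defining relations of $\H^{(0)}_{F_A}$ are the rules of integration by parts
\begin{equation}\label{eq:parts}
\cl{g\,\p_iF+u\,\p_ig}=0,\qquad i=1,2,3.
\end{equation}
Hence $\cl{g}\mapsto g|_{u=0}$ identifies $\H^{(0)}_{F_A}/u\H^{(0)}_{F_A}$ with the Jacobi ring.

\begin{defn}
The {\it Gau\ss--Manin connection} on $\H_{F_A}$ is given, for $\delta\in\T_M$, by
\[
\nabla_\delta[g\,d\x]:=\Bigl[\Bigl(\delta g+\frac{\delta F}{u}g\Bigr)d\x\Bigr],\qquad
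\nabla_{\frac{d}{du}}[g\,d\x]:=\Bigl[\Bigl(\frac{dg}{du}-\frac{F}{u^2}g\Bigr)d\x\Bigr].
\]
\end{defn}
These operators, as well as $\p_i+u^{-1}\p_iF$, are formal conjugates of ordinary derivations by $e^{F/u}$.
Therefore $\nabla$ is well defined and integrable.

\subsection{Residues and the higher residue pairing}
Let $G=(G_1,G_2,G_3)$ be a triple in $\CC[\x]$ with finitely many common zeros. We write $\Res_G(h)$ for the sum
of the Grothendieck residues of $h\,d\x/(G_1G_2G_3)$ at these zeros. It vanishes when $h\in(G_1,G_2,G_3)$, and
$\Res_{(x_1,x_2,x_3)}(1)=1$. For the following classical facts, see \cite[(0.6), (1.17), (1.18)]{cds}.

\begin{prop}\label{prop:residue}
\leavevmode
\begin{enumerate}
\item[(i)] {\rm (Transformation law.)} Suppose that $G$ has finitely many common zeros and that $G=TH$, as column
vectors, for a polynomial matrix $T$ and a polynomial triple $H$. Then $\Res_H(h)=\Res_G(h\det T)$.
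\item[(ii)] {\rm (Euler--Jacobi.)} Let $G$ be a polynomial triple whose top weight parts
$G^0=(G^0_1,G^0_2,G^0_3)$ have the origin as their only common zero. Put $\sigma:=\sum_i(\wt(G_i)-\wt(x_i))$.
Then $G$ has finitely many common zeros, and $\Res_G(h)=0$ if $\wt(h)<\sigma$.
If $\wt(h)=\sigma$, then $\Res_G(h)=\Res_{G^0}(h^0)$, where $h^0$ is the top weight part of $h$.
\end{enumerate}
\end{prop}

Taking residues at each point of $M$, we set
\[
\lambda(g):=-q^{-2}\Res_{(\p_1F,\p_2F,\p_3F)}(g).
\]
The proof of Lemma~\ref{lem:residue} shows that the critical points are finite in number. The residue pairing
$J_{F_A}$ of \cite{ist} takes the value $\lambda(gh)$ on the forms $q^{-1}g\,d\x$ and $q^{-1}h\,d\x$.

\begin{defn}\label{defn:K}
The {\it higher residue pairing} $K=K_{F_A}$ of K.~Saito \cite{sa:residue} is an $\O_M$-bilinear form on
$\H_{F_A}$ with values in $\O_M((u))$, subject to the axioms below. Here $*$ is the substitution $u\mapsto-u$,
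$c\in\O_M((u))$, $g,h\in\O_M[\x]$ and $\delta\in\T_M$.
\begin{align}
K(\omega_1,\omega_2)&=-K(\omega_2,\omega_1)^*,\tag{K1}\label{K1}\\
cK(\omega_1,\omega_2)&=K(c\,\omega_1,\omega_2)=K(\omega_1,c^*\omega_2),\tag{K2}\label{K2}\\
K(\cl{g},\cl{h})&\in\lambda(gh)\,u^3+u^4\O_M[[u]],\tag{K3}\label{K3}\\
\delta K(\omega_1,\omega_2)&=K(\nabla_\delta\omega_1,\omega_2)+K(\omega_1,\nabla_\delta\omega_2),
\tag{K4}\label{K4}\\
u\tfrac{d}{du}K(\omega_1,\omega_2)&=K(u\nabla_{\frac{d}{du}}\omega_1,\omega_2)
+K(\omega_1,u\nabla_{\frac{d}{du}}\omega_2).\tag{K5}\label{K5}
\end{align}
\end{defn}

\subsection{Primitive form}
\begin{defn}\label{defn:primitive}
A global section $\zeta$ of $\H^{(0)}_{F_A}$ is a {\it primitive form} with {\it minimal exponent} $r\in\CC$ if
the following hold, where $\delta,\delta'$ range over $\T_M$.
\begin{enumerate}
\item[(i)] One has $u\nabla_e\zeta=\zeta$, and the $\O_M[[u]]$-linear map
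\begin{equation}\tag{P1}\label{P1}
\T_M[[u]]\longrightarrow\H^{(0)}_{F_A},\qquad\delta\mapsto u\nabla_\delta\zeta,
\end{equation}
is bijective.
\item[(ii)] The first derivatives of $\zeta$ have no higher residues:
\begin{equation}\tag{P2}\label{P2}
K(u\nabla_\delta\zeta,u\nabla_{\delta'}\zeta)\in\O_M\cdot u^3.
\end{equation}
\item[(iii)] The section $\zeta$ is homogeneous:
\begin{equation}\tag{P3}\label{P3}
\nabla_{u\frac{d}{du}+E}\zeta=r\zeta.
\end{equation}
\item[(iv)] For some connection $\ns$ on $\T_M$,
\begin{equation}\tag{P4}\label{P4}
u\nabla_\delta\nabla_{\delta'}\zeta=\nabla_{\delta\circ\delta'}\zeta+u\nabla_{\ns_\delta\delta'}\zeta.
\end{equation}
\item[(v)] For some $\O_M$-linear endomorphism $N$ of $\T_M$,
\begin{equation}\tag{P5}\label{P5}
u\nabla_{\frac{d}{du}}(u\nabla_\delta\zeta)=-\nabla_{E\circ\delta}\zeta+u\nabla_{N\delta}\zeta.
\end{equation}
\end{enumerate}
\end{defn}

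\begin{rem}\label{rem:P2}
In \cite{ist}, \eqref{P2} is printed with $\CC\cdot u^3$ on the right. Since the left hand side is
$\O_M$-bilinear, it cannot be constant for all vector fields, and the condition verified there is the one above.
For $\zeta_A$ we also prove constancy on $\ns$-flat vector fields, at the end of Section~\ref{sec:ii}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Theorem}
\begin{thm}\label{thm:main}
For every $A$ with $\chi_A>0$, the tuple $(\H^{(0)}_{F_A},\nabla,K_{F_A})$ admits
$\zeta_A=[s_{\mu_A}^{-1}dx_1\wedge dx_2\wedge dx_3]$ as a primitive form, and its minimal exponent is $r=1$.
\end{thm}

\begin{cor}
The axioms \eqref{K1}--\eqref{K5} determine $K_{F_A}$, namely by
\[
K_{F_A}(u\nabla_\delta\zeta_A,u\nabla_{\delta'}\zeta_A)=u^3\,\frac{dq}{q}(\delta\circ\delta'),
\qquad\delta,\delta'\in\T_M.
\]
\end{cor}
\begin{pf}
By \eqref{P2} and \eqref{K3}, the left hand side is $u^3\lambda((\delta\circ\delta')F)$.
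Now apply \eqref{eq:counit} below. These values determine the pairing by \eqref{P1} and \eqref{K2}.
\qed
\end{pf}

The proof of Theorem~\ref{thm:main} rests on two lemmas. The first uses three forms of integration by parts.
By \eqref{eq:partials}, the relation \eqref{eq:parts} for $g$ and for $x_ig$ reads
\begin{subequations}
\begin{align}
\cl{x_kx_l\,g}&=q\cl{P_i'g+u\,\p_ig},\label{eq:a}\\
\cl{(w-u)g}&=\cl{Q_ig+u\,x_i\p_ig}.\label{eq:b}
\end{align}
Let $j\ge1$. Apply \eqref{eq:b} to $g=x_i^j$, once with the index $i$ and once with the index $k$.
Then apply \eqref{eq:a} with the index $l$ to $Q_kx_i^j=x_ix_k\cdot x_i^{j-1}P_k'$. This gives
\begin{equation}\label{eq:c}
\cl{(Q_i+ju)x_i^j}=\cl{(w-u)x_i^j}=\cl{Q_kx_i^j}=q\cl{x_i^{j-1}P_k'P_l'}.
\end{equation}
\end{subequations}
By \eqref{eq:drop}, the last polynomial has weight $j/a_i+1-\chi_A$.

Let $\V\subset\H^{(0)}_{F_A}$ be the $\O_M$-submodule generated by the classes $\cl{x_i^j}$ with $1\le i\le3$ and
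$0\le j\le a_i$.

\begin{lem}\label{lem:reduction}
If $g\in\O_M[\x]$ has weight $d$, then $\cl{g}\in\sum_{0\le n\le d}u^n\V$.
\end{lem}
\begin{pf}
We use induction on $d\in(a_1a_2a_3)^{-1}\ZZ_{\ge0}$. We may assume that $g$ is a monomial other than the
$x_i^j$ with $j\le a_i$. It suffices to find $g_0,g_1\in\O_M[\x]$ such that
\[
\cl{g}=\cl{g_0}+u\cl{g_1},\qquad\wt(g_0)<d,\qquad\wt(g_1)\le d-1.
\]
If $g=x_kx_lh$, then by \eqref{eq:a} we can take $g_0=qP_i'h$ and $g_1=q\,\p_ih$. Their weights are $d-\chi_A$
and at most $d-1-\chi_A$. Otherwise $g=x_i^{a_i+j}$ with $j\ge1$, and by \eqref{eq:c} we can take
\[
a_ig_0=q\,x_i^{j-1}P_k'P_l'-(Q_i-a_ix_i^{a_i})x_i^j,\qquad a_ig_1=-jx_i^j.
\]
Here the two terms of $g_0$ have weights $d-\chi_A$ and at most $d-1/a_i$, and $\wt(g_1)=d-1$.
\qed
\end{pf}

\begin{lem}\label{lem:residue}
We have $\lambda(g)=0$ if $\wt(g)<1$, and $\lambda(w)=\lambda(Q_i)=1$ for $i=1,2,3$. In particular,
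\begin{equation}\label{eq:counit}
\lambda(\delta F)=\frac{dq}{q}(\delta),\qquad\delta\in\T_M.
\end{equation}
\end{lem}
\begin{pf}
Fix a point of $M$. By \eqref{eq:partials},
\[
G:=\begin{pmatrix}Q_1-Q_3\\Q_2-Q_3\\x_1x_2-qP_3'\end{pmatrix}
=\begin{pmatrix}x_1&0&-x_3\\0&x_2&-x_3\\0&0&-q\end{pmatrix}
\begin{pmatrix}\p_1F\\\p_2F\\\p_3F\end{pmatrix}.
\]
Put $y_i:=a_ix_i^{a_i-1}$. By \eqref{eq:drop}, the top weight part of $G$ is
\[
G^0=\begin{pmatrix}a_1x_1^{a_1}-a_3x_3^{a_3}\\a_2x_2^{a_2}-a_3x_3^{a_3}\\x_1x_2\end{pmatrix}
=\begin{pmatrix}y_1&0&-y_3\\0&y_2&-y_3\\0&x_1&0\end{pmatrix}
\begin{pmatrix}x_1\\x_2\\x_3\end{pmatrix},
\]
which vanishes only at the origin. So Proposition~\ref{prop:residue}~(ii) applies, with
$\sigma=2-1/a_3=1+\wt(P_3')$. In particular $G$ has finitely many zeros, and hence $F$ has finitely many critical
points.

The two square matrices have determinants $-qx_1x_2$ and $x_1y_1y_3$. The transformation law for the first one
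gives
\[
\lambda(g)=q^{-1}\Res_G(g\,x_1x_2)=\Res_G(gP_3').
\]
If $\wt(g)<1$, then $\wt(gP_3')<\sigma$ and $\lambda(g)=0$. For $g=Q_1$, the transformation law for the second
matrix gives
\[
\lambda(Q_1)=\Res_{G^0}(x_1y_1y_3)=\Res_{(x_1,x_2,x_3)}(1)=1.
\]
Finally, $w,Q_1,Q_2,Q_3$ agree in the Jacobi ring, and \eqref{eq:counit} follows by evaluation on the standard
frame.
\qed
\end{pf}

We now verify the conditions of Definition~\ref{defn:primitive}, leaving (ii) to the end. Write
\[
v(\delta):=u\nabla_\delta\zeta_A,\qquad\delta\in\T_M.
\]

\subsection{Condition {\rm (i)}}\label{sec:i}
Let $B$ consist of the $\mu_A$ polynomials $1$, $x_i^j$ ($1\le i\le 3$, $1\le j\le a_i-1$) and $Q_1$.
By \eqref{eq:b} we have $\cl{w-u}=\cl{Q_1}=\cl{Q_2}=\cl{Q_3}$. Hence the classes $\cl{\phi}$, $\phi\in B$,
generate $\V$, and they are the images of the standard frame:
\[
v(e)=\cl{1}=\zeta_A,\qquad v\Bigl(\frac{\p}{\p s_{i,j}}\Bigr)=\cl{x_i^j},\qquad
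v\Bigl(q\frac{\p}{\p q}\Bigr)=\cl{w-u}=\cl{Q_1}.
\]
Thus $\V=v(\T_M)$. Both Condition (i) and the bijectivity of the Kodaira--Spencer map now follow from the next
lemma.

\begin{lem}\label{lem:basis}
At each point of $M$, the set $B$ is a basis of the Jacobi ring, and the bilinear form $\lambda(gh)$ on this ring
is non-degenerate. Moreover, $B$ gives an $\O_M$-basis of $p_*\O_\C$ and an $\O_M[[u]]$-basis of
$\H^{(0)}_{F_A}$.
\end{lem}
\begin{pf}
By Lemma~\ref{lem:reduction}, $B$ generates $\H^{(0)}_{F_A}$ over $\O_M[[u]]$, and hence also the Jacobi ring over
$\O_M$. For linear independence it suffices to work at a point of $M$.

Let $\psi\mapsto\psi^\vee$ be the involution of $B$ exchanging $1$ with $Q_1$ and $x_i^j$ with $x_i^{a_i-j}$.
By Lemma~\ref{lem:residue}, $\lambda(\psi\psi^\vee)$ is $1$ or $1/a_i$. Let $\phi\neq\psi$ be elements of $B$ with
$\wt(\phi)\le\wt(\psi)$. Then $\phi\psi^\vee$ either has weight less than $1$, or is a monomial of weight $1$
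divisible by some $x_kx_l$. In the second case, replacing $x_kx_l$ by $qP_i'$ lowers the weight without changing
the class in the Jacobi ring. So $\lambda(\phi\psi^\vee)=0$ in both cases. When $B$ is ordered by weight, the
matrix $(\lambda(\phi\psi^\vee))$ is therefore triangular and invertible. This proves the assertions on the
Jacobi ring.

Next suppose that $\sum_{\phi\in B} c_\phi\,\phi\,d\x=(ud+dF\wedge)\alpha$ with $c_\phi\in\CC[[u]]$.
Setting $u=0$, we get $c_\phi(0)=0$ for all $\phi$, and then $dF\wedge\alpha|_{u=0}=0$. The critical points of $F$
are isolated, so the Koszul complex of $dF$ is exact below the top degree. Hence $\alpha|_{u=0}=dF\wedge\beta$ for
a one-form $\beta$. Subtracting $(ud+dF\wedge)\beta$ from $\alpha$ preserves the relation and makes $\alpha$
divisible by $u$. We may now divide the relation by $u$ and repeat, which shows that all $c_\phi$ vanish.
\qed
\end{pf}

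\subsection{Condition {\rm (iii)}}
The relation \eqref{eq:parts} gives $\cl{x_i\p_iF}=-u\zeta_A$. By \eqref{eq:euler} and $E(q^{-1})=-\chi_Aq^{-1}$,
\[
\nabla_{u\frac{d}{du}+E}\zeta_A=-\frac{1}{u}\cl{F-EF}-\chi_A\zeta_A
=\Bigl(\sum_{i=1}^3\frac1{a_i}-\chi_A\Bigr)\zeta_A=\zeta_A.
\]
So \eqref{P3} holds with $r=1$.

\subsection{Condition {\rm (iv)}}
Let $\delta$ belong to the standard frame and let $0\le j\le a_i$. If $\delta\ne q\,\p/\p q$, then
$u\nabla_\delta\cl{x_i^j}=\cl{x_i^j\,\delta F}$ and $\wt(\delta F)<1$. If $\delta=q\,\p/\p q$, then by
\eqref{eq:b} and \eqref{eq:c},
\[
u\nabla_\delta\cl{x_i^j}=\cl{(w-u)x_i^j}=
\begin{cases}
\cl{Q_1}&\text{if }j=0,\\
q\cl{x_i^{j-1}P_k'P_l'}&\text{if }j\ge1.
\end{cases}
\]
In every case we obtain the class of a polynomial of weight less than $2$. Lemma~\ref{lem:reduction} and the
Leibniz rule therefore give $u\nabla_\delta\V\subset\V+u\V$ for all $\delta\in\T_M$.

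By Condition (i), there are unique vector fields $C(\delta,\delta')$ and $\ns_\delta\delta'$ with
\begin{equation}\label{eq:second}
u\nabla_\delta v(\delta')=v(C(\delta,\delta'))+u\,v(\ns_\delta\delta').
\end{equation}
Modulo $u$ the left hand side is the class of $\delta F\cdot\delta'F$, so $C(\delta,\delta')=\delta\circ\delta'$.
The Leibniz rule for $\nabla$ shows that $\ns$ is a connection. Dividing \eqref{eq:second} by $u$ gives
\eqref{P4}.

\subsection{Condition {\rm (v)}}
Using the integrability of $\nabla$, then \eqref{P3}, then \eqref{P4}, we find
\begin{align*}
u\nabla_{\frac{d}{du}}v(\delta)&=v(\delta)+u\nabla_\delta\bigl(u\nabla_{\frac{d}{du}}\zeta_A\bigr)
=2v(\delta)-u\nabla_\delta\nabla_E\zeta_A\\
&=-\nabla_{E\circ\delta}\zeta_A+v(2\delta-\ns_\delta E).
\end{align*}
This is \eqref{P5} with $N\delta:=2\delta-\ns_\delta E$.

\subsection{Condition {\rm (ii)}}\label{sec:ii}
By \eqref{K2} and \eqref{K3}, we can define $\O_M$-bilinear forms $K_n$ on $\T_M$ by
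\[
K(v(X),v(Y))=\sum_{n\ge0}K_n(X,Y)\,u^{n+3},\qquad K_{-1}:=0.
\]
We must show that $K_n=0$ for $n\ge1$. Note that $K_0(X,Y)=\lambda(XF\cdot YF)$ is non-degenerate by
Lemma~\ref{lem:basis}, and that $K_1$ is skew-symmetric by \eqref{K1}.

\begin{lem}\label{lem:K1}
We have $K_1=0$.
\end{lem}
\begin{pf}
Let $X,Y$ belong to the standard frame. They commute, so $\nabla_Xv(Y)=\nabla_Yv(X)$. Hence \eqref{K4} and
\eqref{K2} give
\[
XK(v(Y),\zeta_A)-YK(v(X),\zeta_A)=\frac1u\bigl(K(v(X),v(Y))-K(v(Y),v(X))\bigr).
\]
The coefficient of $u^3$ on the right is $2K_1(X,Y)$. On the left it is $X\lambda(YF)-Y\lambda(XF)$, which is zero
because $\lambda(XF)$ and $\lambda(YF)$ are constants by \eqref{eq:counit}.
\qed
\end{pf}

For the remaining $K_n$ we use a standard property of universal unfoldings.

\begin{lem}\label{lem:morse}
For $m$ in a dense subset of $M$, the algebra $(T_mM,\circ)$ has a basis of orthogonal idempotents.
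\end{lem}
\begin{pf}
It suffices that all critical points of $F(\,\cdot\,;m)$ be non-degenerate, for then the Jacobi ring at $m$ is
reduced. By Sard's theorem this holds for almost all $m$, provided that the differentials of $\p_1F,\p_2F,\p_3F$
on $\CC^3\times M$ are independent at each common zero $(x,m)$.

Suppose that $\sum_ic_i\,d(\p_iF)=0$ at $(x,m)$, and put $\xi(g):=\sum_ic_i\,\p_ig(x)$ for $g\in\CC[\x]$.
The components of the relation along $\CC^3$ say that $\xi$ kills $\p_1F,\p_2F,\p_3F$. As these vanish at $x$,
$\xi$ kills the ideal they generate. The components along $M$ say that $\xi$ kills every $\delta F$.
Since the Kodaira--Spencer map is surjective, $\xi=0$, and so $c_i=\xi(x_i)=0$.
\qed
\end{pf}

Insert \eqref{P4} into \eqref{K4} and \eqref{P5} into \eqref{K5}. Comparing coefficients by means of \eqref{K2},
we obtain for $n\ge0$
\begin{align}
(\ns_\delta K_{n-1})(X,Y)&=K_n(\delta\circ X,Y)-K_n(X,\delta\circ Y),\label{eq:rec1}\\
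(n+3)K_n(X,Y)&=K_n(NX,Y)+K_n(X,NY)\label{eq:rec2}\\
&\qquad-K_{n+1}(E\circ X,Y)+K_{n+1}(X,E\circ Y).\notag
\end{align}
Fix a point $m$ as in Lemma~\ref{lem:morse}. Let $\pi_1,\dots,\pi_{\mu_A}$ be its basis of idempotents, and let
$N_{bb}$ be the diagonal entries of $N$ in this basis.

Suppose that $K_{n-1}$ vanishes on $M$. Taking $\delta=X=\pi_b$ and $Y=\pi_c$ in \eqref{eq:rec1}, we get
$K_n(\pi_b,\pi_c)=0$ for $b\ne c$. Next take $X=Y=\pi_b$ in \eqref{eq:rec2}. The last two terms cancel, because
$E\circ\pi_b$ is a multiple of $\pi_b$. What remains is
\[
(n+3-2N_{bb})\,K_n(\pi_b,\pi_b)=0.
\]
This applies to $n=0$. The form $K_0$ is then diagonal and non-degenerate, so $2N_{bb}=3$ for all $b$.
Hence for $n\ge2$, if $K_{n-1}$ vanishes on $M$, then $K_n$ vanishes at every such point $m$, and by density on
all of $M$. By induction from Lemma~\ref{lem:K1}, $K_n=0$ for all $n\ge1$. This proves \eqref{P2}.

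Finally we settle the point raised in Remark~\ref{rem:P2}. By \eqref{eq:second}, the curvature of $\ns$ is the
coefficient of $u^0$ in the curvature of $\nabla$, and so it is zero. Thus $\ns$-flat vector fields generate
$\T_M$ locally. By \eqref{eq:rec1} with $n=1$ we have $\ns K_0=0$, so $K(v(X),v(Y))\in\CC\cdot u^3$ for flat $X$
and $Y$. The proof of Theorem~\ref{thm:main} is complete.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
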